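\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ep}{\varepsilon}
\newcommand{\OP}{O_{\PP}}
\newcommand{\toop}{\stackrel{\PP}{\longrightarrow}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ass}[1]{\medskip\noindent\textbf{Assumption #1:}}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\allowdisplaybreaks

\begin{document}

\title{Rate-optimal tests for the maximal rank of the volatility process
under noise}
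\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We test whether the spot covariance matrix of a continuous It\^o
semimartingale has rank at most $r$ at all times, from noisy observations at
distance $\Delta_n$. The statistic pairs exterior products of pre-averaged
increments taken from disjoint subsamples. It obeys a feasible central limit
theorem under non-Gaussian noise of unknown, time varying covariance, also
when the volatility is rough or jumps. We measure the distance to the null
hypothesis by the integrated sum of the principal minors of order $r+1$. In the
model of Fissler and Podolskij, and for $r\ge1$, the minimax separation rate is
$\Delta_n^{1/2}$, and a test with exact asymptotic level attains it. If the
volatility is only $1/2$-regular and the drift bounded, the minimax rate is
$\Delta_n^{2/5}$. If the volatility is merely continuous, no consistent test
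exists for $r\geq 1$.
\end{abstract}

\section{Introduction}\label{sec1}

High frequency data carry information on the number of Brownian motions that
drive a multivariate price process. This number is the maximal rank of the spot
covariance matrix. Two effects make it hard to recover. Averaging over time
inflates the rank when the eigenspaces move, and microstructure noise forces
one to average. We consider the model
\begin{equation}\label{model}
Y_i=X_{i\Delta_n}+\ep_i,\qquad
X_t=X_0+\int_0^t b_s\,ds+\int_0^t\sigma_s\,dW_s,\qquad 0\le i\le[1/\Delta_n],
\end{equation}
where $X$ is $d$-dimensional and $\Delta_n\to0$. The hypothesis of interest is
that $c_t=\sigma_t\sigma_t^\star$ has rank at most $r$ for all $t$.

Without noise, the problem was studied through determinants in \cite{JLT08},
through random perturbations in \cite{JP13} and through local eigenvalues in
\cite{RW23,S26}. Fissler and Podolskij \cite{FP17} treated the noisy case. They
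prove a stable central limit theorem with rate $\Delta_n^{-1/6}$ and
consistency against fixed alternatives. Their noise is i.i.d.\ Gaussian, and
the drift, the volatility and the volatility of volatility are all continuous
It\^o semimartingales. Local alternatives under noise were studied by Rei\ss{}
and Winkelmann \cite{RW26}, for zero drift, a deterministic $\beta$-H\"older
function $c$ and Gaussian noise of known level. Under a spectral gap they detect
an $(r+1)$st eigenvalue of size $\Delta_n^{\beta/(\beta+1)}$, that is
$\Delta_n^{1/3}$ for $\beta=1/2$. This is optimal for their alternatives, which
live on a shrinking interval. Finally, smooth integrated functionals of $c$ can
be estimated under noise with error of order $\Delta_n^{1/4}$, see \cite{C18}.

We measure the signal by $\Theta=\int_0^1e_{r+1}(c_t)\,dt$, where $e_p$ is the
sum of the principal $p\times p$ minors. When the first $r$ eigenvalues are of
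order one, $\Theta$ is comparable to the integrated $(r+1)$st eigenvalue. Our
results are as follows.
\begin{enumerate}
\item We obtain a feasible central limit theorem, and tests with exact
asymptotic level, for volatility of any positive regularity. The noise needs
four conditional moments, and its law may depend on time and on $X$
(Theorem \ref{clt}, Corollary \ref{tests}).
\item Under the assumptions of \cite{FP17} our test detects every signal
$\Theta\gg\Delta_n^{1/2}$. For $1\le r\le d-1$ no test does better
(Theorem \ref{minimax}(i)).
\item For regularity $\beta\in[1/4,1/2]$ the minimax rate is
$\Delta_n^{4\beta/(4\beta+3)}$ (Theorem \ref{minimax}(ii)). Some quantitative
regularity is necessary (Proposition \ref{imposs}).
\end{enumerate}

Two obstacles have to be removed. The first is the noise bias of a nonlinear
statistic. We make the statistic linear in every single observation, so that
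this bias vanishes identically. The second is the bias caused by moving
eigenspaces, which we cancel to first order by combining two window lengths.
For the lower bound we let an eigenspace follow a Brownian motion and control
the spectrum of the resulting random covariance matrix. Several ingredients are
borrowed. Pre-averaging is due to \cite{JLMPV09,PV09}. Determinants at two
scales, the higher order expansion of increments and the parity argument come
from \cite{JP13,FP17}. Moving eigenspaces as the obstruction to rank detection
appear in \cite{RW23}, and \cite{RW26} points out that small eigenvalues are
accessible at rates faster than $\Delta_n^{1/4}$. Sample splitting, Neumann
bracketing and moment matching are classical devices. For topological
obstructions to consistent testing see \cite{LS60,DP94}.

The assumptions are stated in Section \ref{sec2}, and Section \ref{sec3}
introduces our two tools. Section \ref{sec4} contains the results and lists the
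cases left open. The proofs are in Section \ref{sec5}.

\section{The setting and main assumptions}\label{sec2}

The process $X$ is defined on $(\Omega,\F,(\F_t)_{t\in[0,1]},\PP)$. The Brownian
motion $W$ has dimension $q$, and we take $q\ge d+1$ by adding components if
necessary. The processes $b,\sigma$ are progressively measurable and $\sigma$ is
c\`adl\`ag. We write $\G=\F_1$; the noise is only $\F$-measurable. All norms are
Euclidean. Put
\[
R=\sup_{t<1}\rank(c_t),\qquad \Omega^r=\{R=r\},\qquad
\Theta^r=\int_0^1e_{r+1}(c_t)\,dt .
\]
By right continuity, $R\le r$ if and only if $\Theta^r=0$. We start with the
condition used in \cite{JP13,FP17}.

\ass{(A)} We have
\begin{gather}
\sigma_t=\sigma_0+\int_0^ta_s\,ds+\int_0^tv_s\,dW_s,\label{sigma}\\
b_t=b_0+\int_0^ta'_s\,ds+\int_0^tv'_s\,dW_s,\qquad
v_t=v_0+\int_0^ta''_s\,ds+\int_0^tv''_s\,dW_s,\nonumber
\end{gather}
with adapted coefficients. Here $a,v',v''$ are c\`adl\`ag and $a',a''$ are
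locally bounded.

\medskip
Our own conditions involve constants $L<\infty$, $m>2$ and $\beta\in(0,1/2]$.

\ass{(S)} Equation \eqref{sigma} holds, the processes $b,\sigma,a,v$ are bounded
by $L$, and $\E\|b_t-b_s\|^4+\E\|v_t-v_s\|^4\le L|t-s|^2$ for all $s,t$.

\ass{(H$_\beta$)} The process $\sigma$ is bounded by $L$, and for all $s<t$ and
$h\in(0,1]$,
\[
\Big\|\int_s^tb_x\,dx\Big\|\le L(t-s)^{1/2+\beta},\qquad
\int_0^1\E\|\sigma_x-\sigma_{h[x/h]}\|^m\,dx\le Lh^{m\beta}.
\]

\ass{(N)} Conditionally on $\G$, the $\ep_i$ are independent and centred, with
$\E[\|\ep_i\|^4|\G]\le L$ and $\E[\ep_i\ep_i^\star|\G]\ge L^{-1}I_d$.

\medskip
Assumption (N) is in force throughout. Its lower bound is no restriction,
because one may add simulated standard normal vectors to the data. In
particular the noise of \cite{FP17} is covered for every covariance matrix.

We say that (S) or (H$_\beta$) holds \emph{locally} if, for each $\epsilon>0$,
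the pair $(b,\sigma)$ agrees with probability at least $1-\epsilon$ with a pair
that satisfies the assumption for some $L$.

\begin{rem}\label{loc}
(S) implies (H$_{1/2}$) with a larger $L$, and (A) implies (S) locally. For the
latter, stop $b$ and $v$ when one of the processes in (A) becomes large, and set
$a,a',a'',v',v''$ to zero from then on. Rebuild $\sigma$ from \eqref{sigma} and
compose it with a $C_b^\infty$ map which is the identity on a large ball. By
It\^o's formula the new model satisfies (A) with all processes bounded.

Now let $b$ be locally bounded. If $\sigma$ is an It\^o semimartingale with
locally bounded characteristics, then (H$_\beta$) holds locally for every
$\beta<1/2$, with $m=1/\beta$. It holds with $\beta=1/2$ if $\sigma$ is also
continuous. If $\sigma$ is a smooth function of a fractional Brownian motion
with index $H\le1/2$, one can take $\beta=H$.
\end{rem}

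\section{Exterior products and split pre-averaging}\label{sec3}

\subsection{Exterior products}

For $x_1,\dots,x_p\in\R^d$, the product $x_1\wedge\dots\wedge x_p$ is the vector
of $p\times p$ minors of the matrix with these columns. It is linear in each
argument, its norm is at most $\prod_j\|x_j\|$, and
\[
\langle x_1\wedge\dots\wedge x_p,\;y_1\wedge\dots\wedge y_p\rangle
=\det\big(\langle x_j,y_l\rangle\big)_{j,l\le p}.
\]
Let $\wedge^p\alpha$ be the matrix of $p\times p$ minors of
$\alpha\in\R^{d\times q}$. The Cauchy--Binet formula gives
\begin{equation}\label{CB}
\alpha z_1\wedge\dots\wedge\alpha z_p=(\wedge^p\alpha)(z_1\wedge\dots\wedge z_p),
\qquad \|\wedge^p\alpha\|^2=e_p(\alpha\alpha^\star).
\end{equation}
If the $z_j$ are independent standard normal, then $z_1\wedge\dots\wedge z_p$
has covariance matrix $p!\,I$. Hence
\begin{equation}\label{mean}
\E\|\alpha z_1\wedge\dots\wedge\alpha z_p\|^2=p!\,e_p(\alpha\alpha^\star).
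\end{equation}

\subsection{Split pre-averaging}

Fix $r\in\{0,\dots,d-1\}$ and put $p=r+1$. Let $g$ be Lipschitz on $[0,1]$ with
$g(0)=g(1)=0$ and $\int_0^1 g^2=1$. Given integers $k=k_n$, set
\[
u=4k\Delta_n,\qquad h=2pu,\qquad N=[1/h],\qquad t_i=ih.
\]
We split the data by the residue $\mu\in\{0,1,2,3\}$ of the index modulo four.
The residues $0,1$ use the scale $\kappa=1$, and the residues $2,3$ use
$\kappa=2$. For $0\le i<N$ and $1\le j\le p$, let
$\iota=(t_i+(j-1)\kappa u)/\Delta_n$ and
\begin{equation}\label{pre}
\overline Y^\mu_{i,j}=\frac1{\sqrt{\kappa u}}\sum_{l=1}^{\kappa k-1}
g\Big(\frac l{\kappa k}\Big)\big(Y_{\iota+4l+\mu}-Y_{\iota+4l-4+\mu}\big).
\end{equation}
Define $\overline X^\mu_{i,j}$ and $\overline\ep^\mu_{i,j}$ in the same way.
Different triples $(i,j,\mu)$ use disjoint sets of observations. Thus the
$\overline\ep^\mu_{i,j}$ are independent and centred given $\G$. Let
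$\delta_n=\Delta_n^{1/2}/u$. Summation by parts and (N) give, for large $k$ and
some constant $K$,
\begin{equation}\label{noise}
\Cov(\overline\ep^\mu_{i,j}|\G)\ge K^{-1}\delta_n^2I_d,\qquad
\E[\|\overline\ep^\mu_{i,j}\|^4|\G]\le K\delta_n^4 .
\end{equation}

\section{Main results}\label{sec4}

\subsection{Test statistic}

Let $P_i^\mu=\overline Y^\mu_{i,1}\wedge\dots\wedge\overline Y^\mu_{i,p}$ and
\[
D_i^1=\langle P_i^0,P_i^1\rangle/p!,\qquad D_i^2=\langle P_i^2,P_i^3\rangle/p!.
\]
We treat two cases in parallel:
\[
\begin{array}{lll}
\text{under (H$_\beta$):}& Z_i=D_i^1,&\gamma=2\beta;\\[1mm]
\text{under (S) or (A):}& Z_i=2D_i^1-D_i^2,&\gamma=3/2.
\end{array}
\]
In both cases we define
\[
S_n=h\sum_{i<N}Z_i,\qquad \widehat V_n=h^2\sum_{i<N}Z_i^2,\qquad
T_n=S_n\big/\widehat V_n^{1/2},
\]
with $0/0=0$. The relevant orders of magnitude are
\begin{equation}\label{tau}
\nu_n=\max(\delta_n,\delta_n^p),\qquad \rho_n=u^{1/2}\nu_n^2,\qquad
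\tau_n=u^\gamma+\rho_n .
\end{equation}
Under the null hypothesis, $u^\gamma$ bounds the contribution of $X$ and
$\rho_n$ that of the noise. We always assume $\tau_n\to0$, which forces
$k\to\infty$. Balancing the two terms gives
\begin{equation}\label{best}
\tau_n\asymp
\begin{cases}
\Delta_n^{2\gamma/(2\gamma+3)}\ \text{ for } u\asymp\Delta_n^{2/(2\gamma+3)},
&\text{if }\gamma\ge1/2\text{ or }r=0,\\[1mm]
\Delta_n^{2\gamma p/(2\gamma+4p-1)}\ \text{ for }
u\asymp\Delta_n^{2p/(2\gamma+4p-1)},&\text{otherwise.}
\end{cases}
\end{equation}
The index $r$ is omitted unless several ranks are involved.

\subsection{Law of large numbers}

Let $\mathcal C$ be the class of all models that satisfy (N) and the assumption
under consideration, (H$_\beta$) or (S), with fixed constants. For positive and
possibly random $a_n$, the notation $\xi_n=\OP(a_n)$ means
$\lim_{A\to\infty}\limsup_n\sup_{\mathcal C}\PP(|\xi_n|>Aa_n)=0$. Put
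$\Theta_n=h\sum_{i<N}e_p(c_{t_i})$.

\begin{theo}\label{lln}
Under (H$_\beta$) or (S) there is a constant $K$ such that
\begin{gather}
|S_n-\Theta_n|+\widehat V_n^{1/2}
=\OP\big(\tau_n^{1/4}(\Theta_n+\tau_n)^{3/4}\big),\label{lln1}\\
(\Theta-K\Theta_n)^+=\OP(\tau_n).\label{lln2}
\end{gather}
In particular $S_n\toop\Theta$, and $S_n1_{\{R\le r\}}=\OP(\tau_n)$.
\end{theo}

\subsection{Central limit theorem and testing procedure}

Let $\Phi$ be the standard normal distribution function and
$z_\alpha=\Phi^{-1}(\alpha)$.

\begin{theo}\label{clt}
Assume one of the following.
\begin{itemize}
\item[(i)] (H$_\beta$) or (S) holds locally, and $u^\gamma=o(\rho_n)$.
\item[(ii)] (A) holds, $\E[\ep_i\ep_i^\star|\G]$ equals a constant matrix
$\Sigma$, and $u/\Delta_n^{1/3}\to\theta\in(0,\infty)$.
\end{itemize}
Then $T_n$ converges $\G$-stably on $\Omega^r$ to a standard normal variable:
\[
\PP(A\cap\{T_n\le x\})\to\PP(A)\Phi(x)\qquad
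\text{for all }x\in\R\text{ and }A\in\G,\ A\subset\Omega^r.
\]
\end{theo}

\begin{rem}
The window $k\asymp\Delta_n^{-1/2}$, which the method of \cite{FP17} has to
exclude, is admissible in (i) whenever $\beta>1/4$. It gives the rate
$\Delta_n^{-1/4}$. Longer windows are better still: in (ii), $S_n$ is of order
$\Delta_n^{1/2}$ on $\Omega^r$. Under (i), $\tau_n$ may exceed \eqref{best} by a
factor that diverges as slowly as we like. A window with
$\rho_n\asymp1/\log(1/\Delta_n)$ satisfies (i) for all $\beta$ at once.
\end{rem}

Each rank may have its own window. We estimate $R$ by
$\widehat R_n=\min\{r:S_n^r\le(\tau_n^r)^{1/2}\}$, where $\min\emptyset=d$. For
$r<d$ we use the critical regions
\[
C_n^{\le r}=\Big\{\min_{r'\le r}T_n^{r'}>z_{1-\alpha}\Big\},\qquad
C_n^{=r}=\{\widehat R_n<r\}\cup\{T_n^r>z_{1-\alpha}\}.
\]
The hypothesis $R=d$ is rejected when $\widehat R_n<d$.

\begin{cor}\label{tests}
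Suppose the conditions of Theorem \ref{clt} hold for each rank. Let $A\in\G$
with $\PP(A)>0$.
\begin{itemize}
\item[(i)] $\PP(\widehat R_n=R)\to1$.
\item[(ii)] If $A\subset\Omega^r$, then $\PP(C_n^{\le r}|A)$ and
$\PP(C_n^{=r}|A)$ tend to $\alpha$. If $A\subset\{R\le r\}$, then
$\limsup_n\PP(C_n^{\le r}|A)\le\alpha$.
\item[(iii)] $\PP(C_n^{\le r}|A)\to1$ if $A\subset\{R>r\}$, and
$\PP(C_n^{=r}|A)\to1$ if $A\subset\{R\ne r\}$.
\item[(iv)] If $\lambda_n/\max_{r'\le r}\tau_n^{r'}\to\infty$, then
$\sup_{\mathcal C}\PP(\{\Theta^r\ge\lambda_n\}\setminus C_n^{\le r})\to0$.
\end{itemize}
\end{cor}

In the setting of Theorem \ref{clt}(ii), which contains that of \cite{FP17}, a
single test therefore has exact asymptotic level and detects all signals
$\lambda_n\gg\Delta_n^{1/2}$.

\subsection{Optimality}

Define
\[
\mathrm{Risk}_n(\lambda)=\inf_\phi\Big(\sup_{\mathcal C}\E[\phi1_{\{R\le r\}}]
+\sup_{\mathcal C}\E[(1-\phi)1_{\{\Theta\ge\lambda\}}]\Big),
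\]
where $\phi$ runs through all $[0,1]$-valued functions of the data. We call
$\lambda_n^*$ the \emph{minimax separation rate} if
\begin{equation}\label{defrate}
\lim_{C\to\infty}\limsup_n\mathrm{Risk}_n(C\lambda_n^*)=0,\qquad
\lim_{C\to0}\liminf_n\mathrm{Risk}_n(C\lambda_n^*)=1.
\end{equation}

\begin{theo}\label{minimax}
Let $L$ be sufficiently large.
\begin{itemize}
\item[(i)] Under (S) and for $1\le r\le d-1$, the minimax separation rate is
$\Delta_n^{1/2}$. The lower bound already holds for models that satisfy (A)
with bounded coefficients, zero drift and i.i.d.\ standard normal noise.
\item[(ii)] Under (H$_\beta$), with $\beta\ge1/4$ or $r=0$, the minimax
separation rate is $\Delta_n^{4\beta/(4\beta+3)}$. The lower bound holds for all
$\beta\in(0,1/2]$ and $r\le d-1$, already for constant $\sigma$ and i.i.d.\
standard normal noise.
\end{itemize}
\end{theo}

Thus the rate is $\Delta_n^{2/5}$ if the drift is bounded and $\sigma$ is a
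continuous It\^o semimartingale with bounded coefficients. The additional
structure in (A) is not needed for a valid test, but it improves the rate from
$\Delta_n^{2/5}$ to $\Delta_n^{1/2}$. The last result shows that regularity
cannot be dropped altogether.

\begin{prop}\label{imposs}
Let $1\le r\le d-1$ and $\alpha<\alpha'<1$. Consider models with zero drift,
i.i.d.\ standard normal noise and deterministic continuous $\sigma$. Suppose the
tests $\phi_n$ satisfy $\limsup_n\E\phi_n\le\alpha$ in every such model with
$R=r$. Then $\limsup_n\E\phi_n\le\alpha'$ in some such model with $R=r+1$.
\end{prop}

\begin{rem}
For every $\beta\le1/2$ the exponent in \eqref{best} exceeds the exponent
$\beta/(\beta+1)$ of \cite{RW26}. This does not contradict the lower bound
there, since we integrate the signal over time. Our results do not supersede
those of \cite{RW26} for alternatives on short intervals, for eigenvalue
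alternatives without a spectral gap, or for $\beta>1/2$. The local power of the
test in \cite{FP17} is not studied in that paper. A formal expansion suggests
that it also reacts at the order $\Delta_n^{1/2}$; by Theorem \ref{minimax}(i)
it cannot do better uniformly.

We do not determine the minimax rate for $r=0$ under (S), nor for $r\ge1$ and
$\beta<1/4$. For $\beta<1/2$, our lower bound uses drifts that satisfy
(H$_\beta$) but are not uniformly bounded.
\end{rem}

\section{Proofs}\label{sec5}

Subsection \ref{s51} splits $Z_i$ into a signal, a martingale difference, a
remainder and two noise terms. Subsections \ref{s52} and \ref{s53} deduce the
limit theorems, and Subsection \ref{s54} their statistical consequences. The
remaining subsections contain the lower bounds.

Constants $K$ depend only on $d,q,g,L,m,\beta$. The symbol $\Xi_i$ denotes
$\G$-measurable variables, at least $1$, each of whose moments is bounded
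uniformly in $i$, $n$ and the model. Both may change from line to line. Sums
over $i$ run over $0\le i<N$. By localization we assume that (H$_\beta$) or (S)
holds globally. We write $\beta=1/2$ under (S), and
\[
f_i=e_p(c_{t_i}),\qquad Q_n=h^2\sum_if_i^2,\qquad
\bar\Theta_n=\Theta_n+\tau_n,\qquad \omega_t=\wedge^p\sigma_t .
\]

\subsection{The stochastic decomposition}\label{s51}

Fix $i,\mu$ and put $w=\kappa u$. Let $g_j(t)=g((t-t_i)/w-j+1)$ on
$[t_i+(j-1)w,t_i+jw]$, and $g_j=0$ elsewhere. Then
$\overline X^\mu_{i,j}=w^{-1/2}\int\tilde g_j\,dX$ for a step function
$\tilde g_j$ supported in the same interval. Its total variation is at most $K$,
and $|\tilde g_j-g_j|\le K/k$. Define
\[
A_j=\frac{\sigma_{t_i}}{\sqrt w}\int g_j\,dW,\qquad
B_j=\frac1w\Big(b_{t_i}\int g_j\,dt+\int g_j(t)\,v_{t_i}(W_t-W_{t_i})\,dW_t\Big)
\]
under (S). Under (H$_\beta$) keep $A_j$ and set $B_j=0$. Let $G_0,G_1$ be the
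coefficients of $1$ and $x$ in the polynomial
$(A_1+xB_1)\wedge\dots\wedge(A_p+xB_p)$. They depend on $i$ and $\kappa$. We
write
\[
x_i^\mu:=\overline X^\mu_{i,1}\wedge\dots\wedge\overline X^\mu_{i,p}
=G_0+\sqrt w\,G_1+\mathcal R_i^\mu .
\]
The norms of $\overline X^\mu_{i,j}$, $A_j$, $B_j$ and $G_1$ are bounded by
$\Xi_i$, and $\|G_0\|\le\Xi_if_i^{1/2}$ by \eqref{CB}. Set
\[
\begin{array}{lll}
\ell_n=u^\beta+k^{-1},&\tau_n'=\ell_n^2&\text{under (H$_\beta$)},\\[1mm]
\ell_n=u+k^{-1},&\tau_n'=u^{1/2}\ell_n+\ell_n^2&\text{under (S)}.
\end{array}
\]
Since $k^{-1}=4u\delta_n^2\le4u^{1/2}\rho_n$, in both cases
\begin{equation}\label{tauprime}
\tau_n'\le Ku^\gamma+o(\rho_n).
\end{equation}

\begin{lem}\label{lemR}
For every array $\Xi_i$ as above,
\[
h\sum_i\Xi_i\|\mathcal R_i^\mu\|^2=\OP(\ell_n^2),\qquad
h\sum_i\Xi_i\|x_i^\mu-G_0\|^2=\OP(u^{2\beta}+k^{-2}).
\]
\end{lem}

\begin{proof}
Under (H$_\beta$),
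\[
\sqrt w\,(\overline X^\mu_{i,j}-A_j)=\int\tilde g_jb_t\,dt
+\int\tilde g_j(\sigma_t-\sigma_{t_i})\,dW_t+\sigma_{t_i}\int(\tilde g_j-g_j)\,dW.
\]
The first term is at most $Kw^{1/2+\beta}$ by summation by parts. The
Burkholder--Davis--Gundy (BDG) and Jensen inequalities then give
$h\sum_i\E\|\overline X^\mu_{i,j}-A_j\|^m\le K\ell_n^m$. Moreover
$\|x_i^\mu-G_0\|\le\Xi_i\max_j\|\overline X^\mu_{i,j}-A_j\|$. As $m>2$, both
claims follow from H\"older's inequality.

Under (S), the variable $\sqrt w\,(\overline X^\mu_{i,j}-A_j-\sqrt wB_j)$ equals
\begin{equation}\label{second}
\int g_j(b_t-b_{t_i})\,dt
+\int g_j\big(\sigma_t-\sigma_{t_i}-v_{t_i}(W_t-W_{t_i})\big)\,dW_t
+\int(\tilde g_j-g_j)\,dX.
\end{equation}
In $L^4$ the first two integrands are $O(u^{1/2})$ and $O(u)$. Hence
$\overline X^\mu_{i,j}-A_j-\sqrt wB_j$ is $O(\ell_n)$ in $L^4$. By
multilinearity,
$\|\mathcal R_i^\mu\|\le\Xi_i(u+\max_j\|\overline X^\mu_{i,j}-A_j-\sqrt wB_j\|)$,
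and we conclude as before.
\end{proof}

Let $F_i^\kappa=\|G_0+\sqrt wG_1\|^2/p!$. Put $F_i=F_i^1$ under (H$_\beta$) and
$F_i=2F_i^1-F_i^2$ under (S). We claim that
\begin{equation}\label{F}
\E[F_i|\F_{t_i}]=f_i,\qquad
\E[F_i^2|\F_{t_i}]\le K(f_i^2+u^21_{\mathrm{(S)}}),
\end{equation}
where $1_{\mathrm{(S)}}$ is $1$ under (S) and $0$ otherwise. The bound follows
from \eqref{CB} and the boundedness of the coefficients. For the identity,
\eqref{mean} gives $\E[\|G_0\|^2|\F_{t_i}]=p!f_i$. Reflecting the increments of
$W$ after $t_i$ changes the sign of each $A_j$ and preserves each $B_j$. So
$\langle G_0,G_1\rangle$ is odd and has conditional mean zero. By Brownian
scaling, $\E[\|G_1\|^2|\F_{t_i}]$ does not depend on $\kappa$. Its contributions
to $2F_i^1$ and $F_i^2$ both carry the factor $2u$, and they cancel.

Next write $P_i^\mu=x_i^\mu+\eta_i^\mu$. Then $\eta_i^\mu$ is the sum, over
nonempty $I\subset\{1,\dots,p\}$, of the products with $\overline\ep^\mu_{i,j}$
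in the positions $j\in I$ and $\overline X^\mu_{i,j}$ elsewhere. Given $\G$,
these products are centred and uncorrelated, and the $\eta_i^\mu$ are
independent. By \eqref{noise},
$\E[\|\eta_i^\mu\|^4|\G]\le\Xi_i\nu_n^4$. We obtain the decomposition
\begin{equation}\label{dec}
Z_i=f_i+(F_i-f_i)+\mathcal E_i+U_i+U_i'.
\end{equation}
Here $\mathcal E_i=\E[Z_i|\G]-F_i$. The term $U_i$ collects the products
$\langle\eta,\eta\rangle$ in $Z_i$, and $U_i'$ the products
$\langle x,\eta\rangle$. Given $\G$, the pairs $(U_i,U_i')$ are independent and
centred, and $U_i,U_i'$ are uncorrelated.

\begin{lem}\label{lemE}
We have $h\sum_i|\mathcal E_i|=\OP(\Theta_n^{1/2}\ell_n+\tau_n')$,
$\E[U_i^4|\G]\le\Xi_i\nu_n^8$, and
\[
h^2\sum_i\E[U_i^2|\G]=\OP(\rho_n^2),\qquad
h^2\sum_i\E[U_i'^2|\G]=\OP\big(\rho_n(Q_n^{1/2}+\tau_n')\big).
\]
\end{lem}

\begin{proof}
Let $\mathcal R_i$ be the largest $\|\mathcal R_i^\mu\|$. We have
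$\E[D_i^1|\G]=\langle x_i^0,x_i^1\rangle/p!$, and similarly for $D_i^2$. Hence
\[
|\mathcal E_i|\le\Xi_i\big((f_i^{1/2}+u^{1/2}1_{\mathrm{(S)}})\mathcal R_i
+\mathcal R_i^2\big).
\]
The first claim follows from the Cauchy--Schwarz inequality and Lemma
\ref{lemR}. The claims on $U_i$ follow from the conditional independence of the
$\eta_i^\mu$. Finally,
\[
\E[U_i'^2|\G]\le\Xi_i\nu_n^2\big(f_i+\max_\mu\|x_i^\mu-G_0\|^2\big),\qquad
h^2\sum_i\Xi_if_i\le Q_n^{1/2}\,\OP(h^{1/2}).
\]
It remains to use Lemma \ref{lemR} and
$u^{1/2}(u^{2\beta}+k^{-2})\le K\tau_n'$.
\end{proof}

Let $M=h\sum_i(F_i-f_i)$ and $[M]=h^2\sum_i(F_i-f_i)^2$. By \eqref{F}, $M$ is
the terminal value of a martingale with predictable variation
$\langle M\rangle\le K(Q_n+u^31_{\mathrm{(S)}})$. Stopping it just before the
predictable variation exceeds $y$ gives Lenglart's bound
\begin{equation}\label{leng}
\PP\big(|M|+[M]^{1/2}>x,\ \langle M\rangle\le y\big)\le Ky/x^2,\qquad x,y>0.
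\end{equation}

\subsection{Proof of Theorem \ref{lln}}\label{s52}

\emph{Step 1.} We show that the signal is not concentrated on a few blocks:
\begin{equation}\label{Q}
Q_n=\OP(\tau_n^{2/3}\bar\Theta_n^{4/3}).
\end{equation}
Under (H$_\beta$) this follows from $Q_n\le Kh\Theta_n$ and $h\le K\tau_n$.
Under (S), $\omega$ is a continuous It\^o semimartingale with bounded
coefficients. By Kolmogorov's criterion it is $1/4$-H\"older with a constant
$H\ge1$ satisfying $H=\OP(1)$. Let $y=\max_{i<N}\|\omega_{t_i}\|\le K$. At all
grid points within distance $(y/2H)^4$ of the maximizer we have $f_i\ge y^2/4$.
Hence $\Theta_n\ge K^{-1}y^6H^{-4}$, and
\[
Q_n\le hy^2\Theta_n\le KH^{4/3}h\Theta_n^{4/3}.
\]
Since $h\le K\tau_n^{2/3}$, this proves \eqref{Q}.

\emph{Step 2.} By \eqref{Q}, $\langle M\rangle=\OP(\tau_n^{2/3}\bar\Theta_n^{4/3})$.
Apply \eqref{leng} on each event $\{2^j\le\bar\Theta_n/\tau_n<2^{j+1}\}$,
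$j\ge0$. This gives
\[
\PP\big(|M|+[M]^{1/2}>A\tau_n^{1/4}\bar\Theta_n^{3/4},\
\langle M\rangle\le B\tau_n^{2/3}\bar\Theta_n^{4/3}\big)
\le\frac{KB}{A^2}\sum_{j\ge0}2^{-j/6}.
\]
Thus $|M|+[M]^{1/2}=\OP(\tau_n^{1/4}\bar\Theta_n^{3/4})$. The same bound holds
for $Q_n^{1/2}$ and $h\sum_i|\mathcal E_i|$, by \eqref{Q}, \eqref{tauprime} and
Lemma \ref{lemE}. By that lemma and the conditional Markov inequality, it also
holds for $h\sum_iU_i$ and $(h^2\sum_iU_i^2)^{1/2}$, and likewise for $U_i'$. Now
\eqref{lln1} follows from \eqref{dec}.

\emph{Step 3.} We prove \eqref{lln2}. Under (H$_\beta$), as $\omega$ is a
Lipschitz function of $\sigma$,
\[
\Theta\le2\Theta_n+K\int_0^1\|\sigma_t-\sigma_{h[t/h]}\|^2dt+Kh
=2\Theta_n+\OP(u^{2\beta}).
\]
Under (S) this argument would give only $\OP(u)$. Instead, write
$\omega_t-\omega_{t_i}=\mathsf m^i_t+O(h)$ on $[t_i,t_{i+1}]$, where
$\mathsf m^i$ is a martingale starting from zero. Put
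\[
\zeta_i=\frac1h\int_{t_i}^{t_{i+1}}\|\mathsf m^i_t\|^2dt-\|\mathsf m^i_{t_{i+1}}\|^2.
\]
Then $\E[\zeta_i|\F_{t_i}]\le0$ and $\E\zeta_i^2\le Kh^2$. Therefore
$(h\sum_{i<N-1}\zeta_i)^+=\OP(h^{3/2})$. We have
$\|\omega_t\|^2\le3(f_i+\|\mathsf m^i_t\|^2+Kh^2)$ and
$\|\mathsf m^i_{t_{i+1}}\|^2\le3(f_i+f_{i+1}+Kh^2)$, so
\[
\int_{t_i}^{t_{i+1}}\|\omega_t\|^2dt\le3h\zeta_i+Kh(f_i+f_{i+1}+h^2).
\]
Sum over $i<N-1$. The remaining interval $[t_{N-1},1]$ contributes at most
$4hf_{N-1}+\OP(h^2)$. This proves \eqref{lln2}.

Finally, $\Theta_n\to\Theta$ because $c$ is c\`adl\`ag, and $\Theta_n=0$ on
$\{R\le r\}$. \qed

\subsection{Proof of Theorem \ref{clt}}\label{s53}

The model is now fixed, and we work on $\Omega^r$. There $f_i=0$, $Q_n=0$ and
$G_0=0$. Let $s_n^2=h^2\sum_i\E[U_i^2|\G]$.

\begin{lem}\label{lemvar}
On $\Omega^r$ the sequence $\rho_n/s_n$ is bounded in probability.
\end{lem}

\begin{proof}
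Let $C_\mu=\Cov(\eta_i^\mu|\G)$. By conditional independence,
$\E[U_i^2|\G]\ge\tr(C_0C_1)/p!^2$. The matrix $C_\mu$ is the sum of the
covariance matrices of the products indexed by $I$. Each of these is monotone in
the covariance of each noise factor. Taking $I=\{1,\dots,p\}$ and $I=\{p\}$ and
using \eqref{noise}, we get
\[
C_\mu\ge K^{-1}\delta_n^{2p}I,\qquad C_\mu\ge K^{-1}\delta_n^2J_\mu J_\mu^\star .
\]
Here $J_\mu z=y_i^\mu\wedge z$ for $z\in\R^d$, and
$y_i^\mu=\overline X^\mu_{i,1}\wedge\dots\wedge\overline X^\mu_{i,r}$ (equal to
$1$ if $r=0$). A computation in the standard basis gives
$\tr(J_0^\star J_1)=(d-r)\langle y_i^0,y_i^1\rangle$. Also
$\tr(J_0J_0^\star J_1J_1^\star)=\|J_0^\star J_1\|^2\ge\tr(J_0^\star J_1)^2/d$.
Hence
\[
s_n^2\ge K^{-1}h\Big(\delta_n^{4p}
+\delta_n^4\Big(h\sum_i\langle y_i^0,y_i^1\rangle\Big)^2\Big).
\]
The proof of Lemma \ref{lemR}, with $r$ factors, allows us to replace
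$\langle y_i^0,y_i^1\rangle$ by $\|A_1\wedge\dots\wedge A_r\|^2$ in this sum. By
\eqref{mean} and the law of large numbers for martingale differences, the sum
tends in probability to $r!\int_0^1e_r(c_t)dt$, where $e_0=1$. The limit is
positive on $\Omega^r$.
\end{proof}

\emph{Proof under (i).} By \eqref{tauprime}, $\tau_n'=o(\rho_n)$. On $\Omega^r$,
\eqref{leng} gives $|M|+[M]^{1/2}=\OP(\tau_n')$. Together with Lemma \ref{lemE}
this yields
\[
\Big|h\sum_i(Z_i-U_i)\Big|+\Big(h^2\sum_i(Z_i-U_i)^2\Big)^{1/2}
=o_{\PP}(\rho_n)=o_{\PP}(s_n).
\]
Lemmas \ref{lemE} and \ref{lemvar} give
$s_n^{-4}h^4\sum_i\E[U_i^4|\G]=\OP(u)$. Conditionally on $\G$ the $U_i$ are
independent and centred. Thus $s_n^{-2}h^2\sum_iU_i^2\toop1$ by Chebyshev's
inequality, and $\PP(h\sum_iU_i\le xs_n|\G)\toop\Phi(x)$ by Lyapunov's theorem.
The claim follows.

\medskip
\emph{Proof under (ii).} By Remark \ref{loc} we may assume that all processes in
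(A) are bounded. Now $k^{-1}\asymp u^2$ and $\rho_n\asymp u^{3/2}$, so the
martingale $M$ and the terms $U_i'$ contribute to the limit.

\emph{Step 1: the remainder.} With $\widetilde W_t=W_t-W_{t_i}$, define
\[
B_j'=w^{-3/2}\Big(\int g_jv'_{t_i}\widetilde W_t\,dt
+\int g_j\Big(a_{t_i}(t-t_i)+\int_{t_i}^tv''_{t_i}\widetilde W_s\,dW_s\Big)dW_t\Big).
\]
Insert (A) into \eqref{second} and put $\Upsilon=(a,v',v'')$. The BDG inequality
gives
\[
h\sum_i\E\|\overline X^\mu_{i,j}-A_j-\sqrt wB_j-wB_j'\|^4
\le Ku^6+Ku^4\int_0^1\E\|\Upsilon_t-\Upsilon_{h[t/h]}\|^4dt .
\]
This is $o(u^4)$ because $\Upsilon$ is bounded and c\`adl\`ag. Let $G_2$ be the
coefficient of $x^2$ in the exterior product of the vectors $A_j+xB_j+x^2B_j'$.
It follows that $h\sum_i\Xi_i\|\mathcal R_i^\mu-wG_2\|^2=o_{\PP}(u^2)$. On
$\Omega^r$ we therefore have $\mathcal E_i=u^{3/2}\zeta_i'+\mathcal E_i'$ with
$h\sum_i|\mathcal E_i'|=o_{\PP}(u^{3/2})$. Here $\zeta_i'$ is a fixed linear
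combination of the products $\langle G_1,G_2\rangle$ for $\kappa=1,2$.

The $B_j'$ are odd under reflection of $\widetilde W$, so
$\langle G_1,G_2\rangle$ is odd. Thus the $\zeta_i'$ are martingale differences
with bounded moments. Consequently $h\sum_i\mathcal E_i$ and
$(h^2\sum_i\mathcal E_i^2)^{1/2}$ are $o_{\PP}(u^{3/2})$ on $\Omega^r$. Put
\[
\chi_i=\frac2{p!}\big(\|G_1^{\kappa=1}\|^2-\|G_1^{\kappa=2}\|^2\big),\qquad
\Lambda_i=(U_i+U_i')/u .
\]
Since $F_i=u\chi_i$ on $\Omega^r$, we get there
\begin{equation}\label{Tn}
T_n=\frac{\sqrt h\sum_i(\chi_i+\Lambda_i)+o_{\PP}(1)}
{\big(h\sum_i(\chi_i+\Lambda_i)^2\big)^{1/2}+o_{\PP}(1)} .
\end{equation}

\emph{Step 2: the Brownian part.} Call an array \emph{regular} if its $i$th term
is a fixed polynomial in $(\sigma_{t_i},v_{t_i},b_{t_i})$ whose coefficients are
fixed functionals, with all moments, of the Brownian motion
$(u^{-1/2}\widetilde W_{t_i+ut})_{t\le2p}$. For such an array, $h$ times the sum
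converges in probability to a $\G$-measurable time integral. This follows from
the martingale law of large numbers and Riemann approximation. In particular
$h\sum_i\chi_i^2\toop V'$ for some $V'\geq 0$.

We use the following case of \cite[Theorem IX.7.28]{JS03}. Let $\xi_i$ be
martingale differences along $(\F_{t_i})$ with $\sum_i\E\xi_i^4\to0$. Suppose
the sums of their conditional variances up to time $t$ converge in probability
to a continuous process. Suppose also that $\xi_i$ is conditionally uncorrelated
with the increments of $W$ and of every bounded martingale orthogonal to $W$.
Then $\sum_i\xi_i$ converges stably to a centred mixed normal variable, whose
conditional variance is the terminal value of that process.

Take $\xi_i=\sqrt h\chi_i$. These are martingale differences by scaling, and
$(\chi_i^2)$ is regular. They are uncorrelated with the increments of $W$
because $\chi_i$ is even. They are uncorrelated with orthogonal martingales
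because $\chi_i$ is a stochastic integral with respect to $W$. Hence
$\sqrt h\sum_i\chi_i$ converges $\G$-stably, with conditional variance $V'$.

\emph{Step 3: the noise part.} The covariance matrix of
$\overline\ep^\mu_{i,j}/\sqrt u$ tends to
$\Sigma_\kappa=4\theta^{-3}\kappa^{-2}\Sigma\int g'^2$. Let $L_jz$ be the
product $A_1\wedge\dots\wedge A_p$ with $A_j$ replaced by $z$. On $\Omega^r$,
\[
x_i^\mu/\sqrt u=\sqrt\kappa\,G_1+o(1),\qquad
C_\mu/u=\sum_jL_j\Sigma_\kappa L_j^\star+o(1).
\]
By the BDG inequality the errors tend to zero in every $L^l$, uniformly in $i$.
The $\G$-conditional variance of $p!D_i^1$ is
$\langle x_i^0,C_1x_i^0\rangle+\langle x_i^1,C_0x_i^1\rangle+\tr(C_0C_1)$, and
similarly for $D_i^2$. So $\E[\Lambda_i^2|\G]$ agrees on $\Omega^r$ with a
regular array, up to errors that vanish in $L^1$. Hence
$h\sum_i\E[\Lambda_i^2|\G]\toop V''$ on $\Omega^r$, and $V''>0$ by Lemma
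\ref{lemvar}. Moreover $\E[\Lambda_i^4|\G]\le\Xi_i$ on $\Omega^r$. Conditional
independence now gives, on $\Omega^r$,
\[
h\sum_i(\chi_i+\Lambda_i)^2\toop V'+V'',\qquad
\E\big[e^{\mathrm iy\sqrt h\sum_i\Lambda_i}\big|\G\big]\toop e^{-y^2V''/2}.
\]
Conditioning on $\G$ and using Step 2, we obtain for $A\in\G$ with
$A\subset\Omega^r$
\[
\E\big[1_Ae^{\mathrm iy\sqrt h\sum_i(\chi_i+\Lambda_i)}\big]
\to\E\big[1_Ae^{-y^2(V'+V'')/2}\big].
\]
Together with \eqref{Tn} this completes the proof. \qed

\subsection{Proof of Corollary \ref{tests} and of the upper bounds}\label{s54}

By Theorem \ref{lln}, on $\{R>r\}$ we have $S_n^r\toop\Theta^r>0$ and
$T_n^r\toop\infty$. On $\{R\le r\}$ we have $S_n^r=\OP(\tau_n^r)$. This gives
(i) and (iii). On $\Omega^r$, both critical regions coincide with
$\{T_n^r>z_{1-\alpha}\}$ up to events of vanishing probability. On $\Omega^{r'}$
with $r'\le r$ we use $C_n^{\le r}\subset\{T_n^{r'}>z_{1-\alpha}\}$. So (ii)
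follows from Theorem \ref{clt}.

For (iv), boundedness of $c$ gives $\Theta^r\le K\Theta^{r'}$ when $r'\le r$.
On $\{\Theta^r\ge\lambda_n\}$, \eqref{lln2} then shows that
$\Theta_n^{r'}/\tau_n^{r'}\to\infty$ in probability, uniformly over
$\mathcal C$. By \eqref{lln1}, $T_n^{r'}\to\infty$ in the same sense.

For the upper bounds in Theorem \ref{minimax}, choose $u$ as in \eqref{best}, so
that $\tau_n\asymp\lambda_n^*$. Reject when $S_n>\sqrt C\lambda_n^*$. On
$\{R\le r\}$ we have $S_n=\OP(\tau_n)$. In general, Theorem \ref{lln} and
Young's inequality give
\[
S_n\ge\Theta_n/2-\OP(\tau_n)\ge\Theta/(2K)-\OP(\tau_n).
\]
This proves the first relation in \eqref{defrate}. \qed

\subsection{Proof of the lower bound in Theorem \ref{minimax}(i)}\label{s55}

From now on the noise is i.i.d.\ standard normal, $X^l=W^l$ for $l\le r$, and
$X^l=0$ for $l>r+1$. We only have to specify $X^{r+1}$. Put
$\bar n=[1/\Delta_n]$. Suppose that $R\le r$ almost surely in one model of the
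class and $\Theta\ge\lambda$ in another. Then
$\mathrm{Risk}_n(\lambda)\ge1-\mathrm{TV}$, where $\mathrm{TV}$ is the total
variation distance between the two laws of the data.

Let $\Sigma_0>0$ and $\Sigma_1\ge0$, and let $\mu_j$ be the eigenvalues of
$\Sigma_0^{-1}\Sigma_1$. The Kullback--Leibler divergence of
$\mathcal N(0,\Sigma_0+\Sigma_1)$ from $\mathcal N(0,\Sigma_0)$ is
$\frac12\sum_j(\mu_j-\log(1+\mu_j))$. By Pinsker's inequality,
\begin{equation}\label{TV}
\mathrm{TV}\big(\mathcal N(0,\Sigma_0),\mathcal N(0,\Sigma_0+\Sigma_1)\big)^2
\le\sum_j\mu_j^2 .
\end{equation}

For $\vartheta\in(0,1]$ and $\lambda\in[0,1]$, consider
\begin{equation}\label{lb}
X^{r+1}_t=\vartheta\int_0^tW^{r+2}_s\,dW^r_s+\sqrt\lambda\,W^{r+1}_t .
\end{equation}
Then $\Theta=\lambda$, and $R=r$ if $\lambda=0$. In this subsection $K$ may
depend on $\vartheta$. We show that the laws for $\lambda$ and for $0$ are at
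distance at most $K\lambda\Delta_n^{-1/2}$.

\emph{Step 1: conditioning.} Condition on $W^1,\dots,W^r$ and on the noise in
all coordinates other than $r+1$. Then $(Y_i^{r+1})_{1\le i\le\bar n}$ is
centred Gaussian. For $x\in\R^{\bar n}$ put $f_i=x_i+\dots+x_{\bar n}$. Let $f$
be the step function equal to $f_i$ on $((i-1)\Delta_n,i\Delta_n]$ and to zero
after $\bar n\Delta_n$. Put $F(t)=\int_t^1f\,dW^r$. Integration by parts shows
that $\sum_ix_iY_i^{r+1}$ has conditional variance
\[
\mathsf q(f)+\lambda\int_0^1f^2,\qquad
\mathsf q(f)=\sum_ix_i^2+\vartheta^2\int_0^1F^2 .
\]
By \eqref{TV} and Jensen's inequality it suffices to prove
\begin{equation}\label{goal}
\E\sum_j\mu_j^2\le K/\Delta_n
\end{equation}
for the eigenvalues $\mu_j$ of the form $\int f^2$ relative to $\mathsf q$.

\emph{Step 2: bracketing.} Partition $\{1,\dots,\bar n\}$ into
$O(\Delta_n^{-1/3})$ blocks of consecutive indices, each of size comparable to
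$\Delta_n^{-2/3}$. Consider a block with $k$ indices. Let $J=[t_0,t_0+u]$ be its
time interval, so that now $u=k\Delta_n\asymp\Delta_n^{1/3}$. Let $\|\cdot\|_*$
denote the $L^2(J)$ distance to the constants, and define
\[
\mathsf d_J(f)=\sum_{i,\,i+1\text{ in the block}}(f_i-f_{i+1})^2,\qquad
\mathsf q_J(f)=\mathsf d_J(f)+\vartheta^2\|F\|_*^2 .
\]
The form $\mathsf q_J$ depends only on the restriction of $f$ to $J$, and
$\mathsf q\ge\sum_J\mathsf q_J$. By the min-max principle, $\sum_j\mu_j^2$ is at
most the sum over $J$ of $\sum_j\mu_{J,j}^2$. Here
$\mu_{J,1}\ge\mu_{J,2}\ge\cdots$ are the eigenvalues of $\int_Jf^2$ relative to
$\mathsf q_J$.

\emph{Step 3: one block.} The form $\mathsf d_J$ is the discrete Neumann
Laplacian, with eigenvalues $4\sin^2(\pi j/2k)\ge4j^2/k^2$ for $0\le j<k$. As
$\mathsf q_J\ge\mathsf d_J$,
\[
\mu_{J,j+1}\le\frac{\Delta_nk^2}{4j^2}\le\frac K{uj^2},\qquad 1\le j<k .
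\]
It remains to bound $\mu_{J,1}$. Let $\bar f$ be the mean of $f$ on $J$. Both
$\sup_J|f-\bar f|$ and the total variation of $f$ on $J$ are at most
$(k\mathsf d_J)^{1/2}$. Put
\[
W^*=u^{-1/2}\sup_{t\in J}|W^r_t-W^r_{t_0}|,\qquad W_*=u^{-1}\|W^r\|_* .
\]
Summation by parts gives
$|\int_{t_0}^t(f-\bar f)\,dW^r|\le2(ku\,\mathsf d_J)^{1/2}W^*$ for $t\in J$. Up
to a constant, $-F$ is the sum of this integral and $\bar fW^r$. Since
$ku^2\asymp1$, we get
\[
|\bar f|\,uW_*\le\|F\|_*+2u(k\mathsf d_J)^{1/2}W^*\le K(1+W^*)\,\mathsf q_J^{1/2}.
\]
Moreover $\int_Jf^2\le u\bar f^2+uk\,\mathsf d_J$. Hence
\[
\mu_{J,1}\le Ku^{-1}\big(1+(1+W^*)^2W_*^{-2}\big).
\]
By scaling, the law of $(W^*,W_*)$ does not depend on $J$, and $W^*$ has all
moments. The cosine expansion of Brownian motion shows that $W_*^2$ is
distributed as $\sum_{j\ge1}\xi_j^2/(\pi j)^2$ with independent standard normal
$\xi_j$. So $W_*$ has all negative moments. It follows that
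$\E\sum_j\mu_{J,j}^2\le K\Delta_n^{-2/3}$, and summing over the blocks proves
\eqref{goal}.

\emph{Step 4: bounded coefficients.} Fix $\varphi\in C_b^\infty(\R)$ with
$\varphi(x)=x$ on $[-1,1]$. In \eqref{lb} replace $\vartheta W^{r+2}$ by
$\varphi(\vartheta W^{r+2})$. The new models satisfy (A) and (S), with bounds
independent of $\vartheta$ and $\lambda$, and still $\Theta=\lambda$. They agree
with the old ones on $\{\sup_t|W_t^{r+2}|\le1/\vartheta\}$. Therefore
\[
\mathrm{Risk}_n(C\Delta_n^{1/2})
\ge1-K_\vartheta C-2\,\PP\big(\sup_t|W^{r+2}_t|>1/\vartheta\big).
\]
Let $n\to\infty$, then $C\to0$, and then $\vartheta\to0$. \qed

\subsection{Proof of the lower bound in Theorem \ref{minimax}(ii)}

Choose an integer $J$ such that $u=2^{-J}$ lies between
$\Delta_n^{2/(4\beta+3)}$ and twice that number. Put $\lambda=Cu^{2\beta}$ with
$C\le1$. Then $\lambda\ge C\lambda_n^*$ and $\lambda/\Delta_n\le KCu^{-3/2}$.
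Under the alternative let $X^{r+1}=\sqrt\lambda W^{r+1}$, so that
$\Theta=\lambda$. We use the L\'evy--Ciesielski expansion
\[
W^{r+1}=\sum_{j\ge-1}\sum_l\xi_{jl}\psi_{jl},
\]
with independent standard normal $\xi_{jl}$. Level $-1$ consists of the function
$t$. Level $j\ge0$ consists of $2^j$ tent functions with slopes $\pm2^{j/2}$ on
the dyadic intervals of length $2^{-j}$. In three steps we turn $X^{r+1}$ into
an admissible drift. Let $J_0=\lceil0.95J\rceil$.

First, delete the levels $j\ge J$. They form independent Brownian bridges on
intervals of length $u$. Their covariance matrix at the sampling times is block
diagonal, with $1/u$ blocks of size $O(u/\Delta_n)$ and entries at most
$\lambda u$. Because of the noise, we can apply \eqref{TV} with $\Sigma_0\ge I$.
The squared distance is then at most
\[
Ku^{-1}(u/\Delta_n)^2(\lambda u)^2\le KC^2 .
\]

Second, for $J_0\le j<J$ replace $\xi_{jl}$ by an independent variable that
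takes the values $-\sqrt3,0,\sqrt3$ with probabilities
$\frac16,\frac23,\frac16$. The first five moments are unchanged. The coefficient
multiplies the vector $a_{jl}=\sqrt\lambda(\psi_{jl}(i\Delta_n))_i$, which
satisfies $\|a_{jl}\|^2\le K4^{-j}\lambda/\Delta_n$. Expand the density of the
noise in the direction $a_{jl}$ by Taylor's formula in $L^1$. This shows that
one replacement costs at most $K\|a_{jl}\|^6$ in total variation. Adding the
other, independent terms cannot increase this cost. The total cost is at most
\[
K\sum_{j\ge J_0}2^j\,2^{-6j}u^{-9/2}\le Ku^{1/4}\to0 .
\]

Third, for $j<J_0$ replace $\xi_{jl}$ by $\xi_{jl}1_{\{|\xi_{jl}|\le J\}}$. This
costs at most $2^{J+1}e^{-J^2/2}\to0$.

The resulting process is piecewise linear. Its derivative, taken to be
$\F_0$-measurable, is our drift under the null hypothesis. The volatility is
constant and $R=r$. A level $j$ with coefficients bounded by $A$ has increments
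at most
\[
KA\min(2^{j/2}|t-s|,2^{-j/2})\le KA\,2^{j\beta}|t-s|^{1/2+\beta}.
\]
So the first condition in (H$_\beta$) holds with the constant
$K\sqrt\lambda\,(J2^{J_0\beta}+2^{J\beta})$, which is at most $K\sqrt C$ for
large $n$. Both models therefore belong to $\mathcal C$ when $C$ is small. We
conclude that $\liminf_n\mathrm{Risk}_n(C\lambda_n^*)\ge1-KC$. \qed

\subsection{Proof of Proposition \ref{imposs}}

For $f\in C[0,1]$ and $\lambda\ge0$, let
$X_t^{r+1}=\int_0^tf\,dW^r+\sqrt\lambda W_t^{r+1}$. Denote by $\pi_n(f,\lambda)$
the expectation of $\phi_n$ in this model. The data form a nondegenerate
Gaussian vector. Hence $\pi_n$ is a continuous function of the values of
$\int_0^tf$ and $\int_0^tf^2+\lambda t$ at the sampling times.

It follows that the sets
$\{f:\pi_n(f,0)\le\alpha'\text{ for all }n\ge n_0\}$ are closed. By assumption
they cover $C[0,1]$ as $n_0$ varies. By Baire's theorem one of them contains a
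closed ball, say with centre $f_0$ and radius $\epsilon$. Put
$f_l(t)=f_0(t)+\epsilon\sin(lt)$. As $l\to\infty$,
\[
\int_0^tf_l\to\int_0^tf_0,\qquad \int_0^tf_l^2\to\int_0^tf_0^2+\epsilon^2t/2 .
\]
Thus $\pi_n(f_0,\epsilon^2/2)=\lim_l\pi_n(f_l,0)\le\alpha'$ for all $n\ge n_0$.
The model $(f_0,\epsilon^2/2)$ has $R=r+1$. \qed

\end{document}
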